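\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Inf}{\operatorname{Inf}}

\title{Polynomials with bounded dynamical Mahler measure}
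\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R06; Secondary 11G50, 37P15, 37P30}
\keywords{Dynamical Mahler measure, Boyd's conjecture, Lehmer's question, Northcott property, influences}

\begin{document}

\begin{abstract}
Let $f$ be a monic integer polynomial with well separated roots. Such polynomials have density one in each degree, and include $z^d+c$ for all large $|c|$. We prove that the rational functions of bounded $f$-dynamical height, of any degree and in any number of variables, come from finitely many rational functions by substituting iterates of $f$. We deduce the dynamical version of Boyd's conjecture on the closedness of the set of Mahler measures for irreducible polynomials whose degree in one of the variables is bounded. We also prove the dynamical Lehmer conjecture for single variable polynomials of nearly maximal discriminant.
\end{abstract}

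\maketitle

\section{Introduction}

Carter, Lal\'in, Manes, Miller and Mocz \cite{CLMMM} introduced the dynamical Mahler measure of a multivariate polynomial and studied when it vanishes. This paper studies the polynomials whose measure lies below an arbitrary bound. We first recall the classical questions and their dynamical counterparts.

\subsection{Mahler measure}
The {\bf Mahler measure} $\m(P)$ of a nonzero polynomial is the mean of $\log|P|$ on the unit torus. It is at most the logarithm of the length of $P$, the sum of the absolute values of the coefficients. Substituting monomials into a fixed polynomial therefore gives infinitely many polynomials of bounded measure. By the theorem of Boyd and Lawton \cite{Boyd,Lawton}, this is a source of limit points for the set of measures.

The converse problem, to find all integer polynomials of bounded measure, is much harder. Boyd \cite{Boyd} conjectured that the measures of integer polynomials in any number of variables form a closed set. This would imply that $0$ is an isolated point, which is Lehmer's question. Closedness is known for Pisot numbers \cite{Salem}, for polynomials of bounded length \cite{Smyth}, and for polynomials with boundedly many terms \cite{DS}. In the last two results the shape of the polynomial is a hypothesis. In another direction, a theorem of Matveev \cite{Matveev} settles Lehmer's question for irreducible polynomials of degree $D$ whose discriminant is at least $(cD)^D$ in absolute value.

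\subsection{Arithmetic dynamics}
Throughout, $f\in\Z[z]$ is monic of degree $d\ge2$, and $f^k$ is its $k$-th iterate. We write $\J$ for its Julia set, $\mu$ for the equilibrium measure, $g$ for the Green's function, $\hat h$ for the canonical height, and $\Phi$ for the coordinatewise action of $f$ on any power of $\PP^1$.

The dynamical Lehmer conjecture \cite[Conjecture 3.25]{Silverman} predicts that $\hat h(\alpha)\gg 1/D$ for every non-preperiodic $\alpha$ of degree $D$. Habegger and Schmidt \cite{HS} obtained $D^{-2}$ for a class of postcritically finite maps. Mello \cite{Mello} obtained $D^{-1}\exp(-c\sqrt{\log 3D})$ when $f$ reduces to a translate of a Frobenius map at some prime. In higher dimension, Ghioca, Nguyen and Ye \cite{GNY} determined the subvarieties with a dense sequence of small points.

We will work with the following maps. The constant $\varepsilon_d>0$ depends only on $d$, and is chosen in Sections \ref{sec:background} and \ref{sec:volumes}.

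\begin{defn}
Let $\rho_1,\dots,\rho_d$ be the roots of $f$, let $r=\max|\rho_i|$, and let $s=\min_{i\ne j}|\rho_i-\rho_j|$. We say that $f$ is {\bf separated} if $s>0$ and $r\le\varepsilon_ds^d$.
\end{defn}

The polynomial $z^d+c$ is separated for all but finitely many $c\in\Z$. Among the polynomials $z^d+\sum a_iz^{d-i}$ with $|a_i|\le X^i$, the proportion of separated ones tends to $1$ as $X\to\infty$. Indeed, $r\le 2X$, and $s/X$ is small only for a small proportion of them.

\subsection{Dynamical Mahler measure and statement of results}
The {\bf dynamical Mahler measure} of a nonzero $P\in\C[x_1,\dots,x_n]$, and the {\bf height} of a quotient $R=A/B$ of coprime elements of $\Z[x_1,\dots,x_n]$, are
\[
\m_f(P)=\int_{\J^n}\log|P|\,d\mu^n,\qquad h_f(R)=\int_{\J^n}\log\max(|A|,|B|)\,d\mu^n.
\]
The height $h_f$ is of the type considered by Moriwaki \cite{Moriwaki}. It does not satisfy Northcott's theorem, because all the $f^k(x)$ have the same height.

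We need a dynamical version of the length. For an integer $e=\sum e_kd^k\ge0$ written in base $d$, put
\[
x^{[e]}=\prod_k f^k(x)^{e_k},\qquad |e|=\sum_k e_k .
\]
Since $x^{[e]}$ is monic of degree $e$, these polynomials form a basis of $\Z[x]$.

\begin{defn}
Let $\Lambda$ be the length of $f$. The {\bf dynamical length} of $F=\sum c_{\bf a}\,x_1^{[a_1]}\cdots x_n^{[a_n]}$ is
\[
L_f(F)=\sum|c_{\bf a}|\,\Lambda^{|a_1|+\dots+|a_n|}.
\]
\end{defn}

For separated $f$, a set of integer polynomials has bounded dynamical length exactly when its members have the form $Q(f^{k_1}(x_{i_1}),\dots,f^{k_K}(x_{i_K}))$ with $Q$ in a finite set of integer polynomials. We have $\m_f(F)\le\log L_f(F)$ and $h_f(F/G)\le\log\max(L_f(F),L_f(G))$; see Lemma \ref{lem:length}. Our results are converses to these inequalities. The first says that substituting iterates is the only way in which Northcott's theorem fails.

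\begin{thm}[Dynamical Northcott Theorem]\label{thm:northcott}
Let $f$ be separated and $H\ge1$. There is $C=C(f,H)$ such that, for every $n$, every $R\in\Q(x_1,\dots,x_n)$ with $h_f(R)\le H$ is a quotient of two integer polynomials of dynamical length at most $C$.
\end{thm}

Let $\mathcal P_b$ be the set of irreducible $P\in\Z[x_1,\dots,x_n,y]$ with $1\le\deg_yP\le b$. Neither $n$ nor the degrees in the $x_i$ are restricted.

\begin{thm}\label{thm:boyd}
Let $f$ be separated and $b\ge1$.
\begin{enumerate}
\item For every $H$ there is $C=C(f,b,H)$ such that every $P\in\mathcal P_b$ with $\m_f(P)\le H$ satisfies $L_f(MP)\le C$ for some nonzero $M\in\Z[x_1,\dots,x_n]$.
\item The set $\{\m_f(P):P\in\mathcal P_b\}$ is closed in $\R$, and $0$ is an isolated point of it.
\end{enumerate}
\end{thm}

For a single variable, the bound on the degree can be replaced by a condition on the discriminant. Let $\chi=\m_f(f')$ be the Lyapunov exponent of $f$. We will see that an irreducible $P\in\Z[x]$ of degree $D$ always satisfies
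\begin{equation}\label{eq:maxdisc}
\log|\disc P|\le \chi D\log_dD+O_f\big(D(1+\m_f(P))\big).
\end{equation}
The main term is attained by the iterates of $f$.

\begin{thm}\label{thm:lehmer}
Let $f$ be separated and $H\ge1$. There are $C,\delta>0$ such that the following holds for every irreducible $P\in\Z[x]$ of degree $D\geq1$ with
\begin{equation}\label{eq:largedisc}
\log|\disc P|\ge\chi D\log_dD-HD.
\end{equation}
\begin{enumerate}
\item If $\m_f(P)\le H$, then $P$ divides a nonzero $F\in\Z[x]$ with $L_f(F)\le C$ and $\deg F\le CD$.
\item Either $\m_f(P)=0$ or $\m_f(P)\ge\delta$.
\end{enumerate}
\end{thm}

Part (2) is the exact bound of the dynamical Lehmer conjecture, and it requires no congruence condition on $f$. We do not prove the full conjectures of Lehmer or Boyd for any $f$: we cannot remove \eqref{eq:largedisc} or the bound on $\deg_yP$. The constants $C$ and $\delta$ are not made effective.

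The method is to regard the digits $e_k$ as coordinates on a discrete cube. For separated $f$, the size of $x^{[e]}$ on $\J$ grows exponentially with $|e|$; compare the unbounded Widom factors of \cite{AGS}. As a consequence, the standard monomials of an ideal of small covolume form a set with small edge boundary. We deduce that only boundedly many digits influence the ideal. This is modelled on Smolensky's use of Hilbert functions \cite{Smolensky} and on Friedgut's junta theorem \cite{Friedgut}, although neither result is used. The basis $x^{[e]}$ also appears in \cite{Mello}.

Section \ref{sec:background} collects the background. Section \ref{sec:volumes} contains the volume estimate, and Section \ref{sec:junta} the bound on the number of influential digits. Theorems \ref{thm:northcott}, \ref{thm:boyd} and \ref{thm:lehmer} are proved in Sections \ref{sec:northcott}, \ref{sec:boyd} and \ref{sec:lehmer}.

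\section{Some background on dynamics and heights}\label{sec:background}

From now on $f$ is separated, and $\varepsilon=r/s^d\le\varepsilon_d$ is small. Since $s\le2r$, we have $s^{1-d}\le2\varepsilon$.

On the circle $|z-\rho_i|=s/2$ we have $|f(z)|\ge(s/2)^d=r/(2^d\varepsilon)$. By Rouch\'e's theorem, $f$ has $d$ holomorphic inverse branches $\rho_i(w)$ on $|w|<(s/2)^d$, with $|\rho_i(w)-\rho_i|<s/2$. By Cauchy's estimate,
\begin{equation}\label{eq:branches}
|\rho_i(w)|\le2r,\qquad|\rho_i'(w)|\le1/4\qquad(|w|\le20r).
\end{equation}
Let $\B=\{|w|\le2r\}$. Then $f^{-j}(\B)\subset\B$ is a union of $d^j$ disjoint closed topological discs of diameter at most $4^{1-j}r$. Thus $\J=\bigcap f^{-j}(\B)$ is a Cantor set, and $f$ is not conjugate to a power map or to a Chebyshev polynomial, up to sign. By Brolin's theorem \cite[Section 6.5]{Ransford}, each of these discs has measure $d^{-j}$. So $(\J,\mu,f)$ is the uniform Bernoulli shift, the sets $f^{-j}(0)$ equidistribute to $\mu$, and
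\begin{equation}\label{eq:balanced}
\int\phi\,d\mu=\int d^{-j}\sum_{f^j(\xi)=w}\phi(\xi)\,d\mu(w).
\end{equation}

We use the following facts from \cite{CLMMM,CLMM}. If $P=a\prod(x-\alpha_i)$, then $\m_f(P)=\log|a|+\sum g(\alpha_i)$. If moreover $P\in\Z[x]$, then $\sum\hat h(\alpha_i)\le\m_f(P)$, with equality when $P$ is primitive. Every nonzero integer polynomial has $\m_f\ge0$. In particular $h_f(F/G)\le\int\log\max(|F|,|G|)\,d\mu^n$ for all integer polynomials $F$ and $G\neq0$.

A {\bf substitution} is a map $\iota:\mathbb A^n\to\mathbb A^K$ with coordinates $z_j=f^{k_j}(x_{i_j})$. It commutes with $\Phi$. A sequence of substitutions $\iota_\nu$, with $K$ fixed and $n$ allowed to vary, is {\bf divergent} if for each $j\ne j'$ either $i_j\ne i_{j'}$ for all $\nu$, or $|k_j-k_{j'}|\to\infty$.

\begin{lem}\label{lem:length}
The function $L_f$ is subadditive and submultiplicative, and $|F|\le L_f(F)$ on $\J^n$. Every sequence of integer polynomials $F_\nu$ of bounded dynamical length has a subsequence of the form $Q\circ\iota_\nu$, where $Q$ is a fixed integer polynomial, $\iota_\nu$ is divergent, and the coordinates of $\iota_\nu$ occur in the expansion of $F_\nu$.
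\end{lem}
\begin{proof}
Write $f=z^d+\sum_{i<d}c_iz^i$ and $z_k=f^k(x)$. A product is expanded by repeatedly replacing $z_k^d$ with $z_{k+1}-\sum c_iz_k^i$. Submultiplicativity follows from $\Lambda+\sum|c_i|\Lambda^i\le\Lambda^d$. Points with $|z|>\Lambda$ escape to infinity, which gives the bound on $\J^n$.

As $\Lambda\ge2$, bounded length bounds the number of terms, the coefficients and the digit sums. So a subsequence has the form $Q\circ\iota_\nu$. After a further extraction, each pair $j\neq j'$ either satisfies the divergence condition or, up to order, satisfies $z_{j'}=f^c(z_j)$ with $c$ constant. In the latter case we eliminate $z_{j'}$.
\end{proof}

The next lemma is the weak Boyd--Lawton theorem of \cite{CLMMM} in several variables.

\begin{lem}\label{lem:weakBL}
Let $\iota_\nu$ be divergent. Then $\limsup\int\phi\circ\iota_\nu\,d\mu^n\le\int\phi\,d\mu^K$ for every upper semicontinuous $\phi$ on $\J^K$. If $G$ is a nonzero polynomial, then $G\circ\iota_\nu\ne0$ for large $\nu$.
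\end{lem}
\begin{proof}
A Bernoulli shift is mixing of all orders, so $(\iota_\nu)_*\mu^n\to\mu^K$ weakly. This gives the first claim, and also $\int|G\circ\iota_\nu|\,d\mu^n\to\int|G|\,d\mu^K>0$.
\end{proof}

\begin{lem}\label{lem:average}
For $R\in\Q(x)$ we have $h_f(R)=\lim_{j\to\infty}d^{-j}\sum_{f^j(\beta)=0}h(R(\beta))$, where $h$ is the Weil height on $\PP^1$.
\end{lem}
\begin{proof}
Write $R=A/B$ in lowest terms, and decompose the height into the local terms $\log\max(|A(\beta)|_v,|B(\beta)|_v)$. The archimedean average tends to $h_f(R)$. Only finitely many primes contribute, since the $\beta$ are integral. At each of these primes the sets $f^{-j}(0)$ equidistribute to the Gauss point \cite{BR,FRL}, where the local term is $0$.
\end{proof}

\begin{lem}\label{lem:zhang}
Let $Q\in\Z[z_1,\dots,z_K,y]$ be irreducible, with $b=\deg_yQ\ge1$. Then $\m_f(Q)/b$ is the least number $\lambda$ such that, for every $\delta>0$, the algebraic points with $\sum\hat h(z_j)\le\delta$ and $\hat h(y)\le\lambda+\delta$ are Zariski dense in $Y=\{Q=0\}$.
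\end{lem}
\begin{proof}
Let $G\in\Z[z_1,\dots,z_K]$ be any nonzero multiple of the leading coefficient of $Q$ in $y$. Let $X_j$ be the set of $\beta\in f^{-j}(0)^K$ with $G(\beta)\ne0$. The sets $X_j$ equidistribute to $\mu^K$. So the integer polynomial $\prod_{\beta\in X_j}Q(\beta,y)$, of degree $b|X_j|$, has measure at most $|X_j|(\m_f(Q)+o(1))$. It therefore has a root of height at most $\m_f(Q)/b+o(1)$. As $G$ is arbitrary, $\m_f(Q)/b$ has the stated property.

Let $\bar L_1,\dots,\bar L_K,\bar L_y$ be the pullbacks to $(\PP^1)^{K+1}$ of $\mathcal O(1)$ with its canonical adelic metric. Put $\bar L=t\sum\bar L_j+\bar L_y$ for an integer $t\ge1$. The top arithmetic intersection numbers of these bundles vanish, since pulling back by $\Phi$ multiplies them both by $d^{K+2}$ and by $d^{K+1}$. The Mahler formula of \cite{CLT} then gives $\bar L^{K+1}\cdot Y=(K+1)!\,t^K\m_f(Q)$; the finite places contribute nothing because $Q$ is primitive. Also $L^K\cdot Y=K!\,t^K(b+O(1/t))$. By Zhang's inequality \cite[Theorem 1.10]{Zhang}, the essential minimum of $t\sum\hat h(z_j)+\hat h(y)$ on $Y$ is at least
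\[
\frac{\bar L^{K+1}\cdot Y}{(K+1)\,L^K\cdot Y}=\frac{\m_f(Q)}{b+O(1/t)}.
\]
Any $\lambda$ with the stated property is at least this essential minimum. Let $t\to\infty$.
\end{proof}

Finally, we need the dynamical Bogomolov theorem.

\begin{prop}\cite[Theorem 1.1]{GNY}\label{prop:GNY}
Let $Y\subset(\PP^1)^K$ be an irreducible subvariety over $\bar\Q$ containing a Zariski dense sequence of points with $\sum\hat h(z_j)\to0$. Then $Y$ is preperiodic under $\Phi$.
\end{prop}

\section{Volumes of sets of dynamical monomials}\label{sec:volumes}

In this section all implied constants depend only on $d$. Fix $N\ge1$ and put $q=d^N$. Let $V$ be the space of complex polynomials of degree less than $q$, which we identify with the algebra $\C[x]/(f^N)$. We give it the norm
\[
\|F\|^2=\sum_{f^N(\xi)=0}|F(\xi)|^2.
\]
Using digits, we identify $\E=\{0,\dots,q-1\}$ with the cube $\{0,\dots,d-1\}^N$. For $\D\subset\E$ put
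\[
\vol(\D)=\Big\|\bigwedge_{e\in\D}x^{[e]}\Big\|,\qquad\varsigma=q^{-1}\log\vol(\E).
\]
A {\bf line} in direction $k$ is a set of $d$ points differing only in the digit $e_k$. Let $\partial_k\D$ be the number of such lines that meet both $\D$ and its complement, and put $\partial\D=\sum_k\partial_k\D$. Let $\partial^-\D\le\partial\D$ be the number of lines whose intersection with $\D$ is not an initial segment. Our first goal is the following estimate.

\begin{prop}\label{prop:volume}
There is $C_f$, independent of $N$, such that for all $\D\subset\E$,
\[
\log\vol(\D)\le\varsigma|\D|-\partial\D+C_f\,\partial^-\D.
\]
\end{prop}

We will deform the norm on $V$ into a tensor product norm. Let $E$ be the space of polynomials in $T$ of degree less than $d$, with norm $\|p\|^2=\sum|p(\rho_i)|^2$. Define $\Theta(w)\in\End(E)$ by $(\Theta(w)p)(\rho_i)=p(\rho_i(w))$. The Lagrange polynomials $\ell_j=f/(f'(\rho_j)(T-\rho_j))$ form an orthonormal basis, in which $\Theta(w)$ has entries $\ell_j(\rho_i(w))$. For $|w|<(s/2)^d$ these are bounded by $1$ if $i\ne j$, and by $(3/2)^{d-1}$ if $i=j$. Since $\Theta(0)=1$, Cauchy's estimate gives
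\begin{equation}\label{eq:Theta}
\|\Theta(w)-1\|=O(\varepsilon),\qquad\|\Theta'(w)\|=O(\varepsilon/r)\qquad(|w|\le20r).
\end{equation}

Through $z_k=f^k(x)$, we regard $V=E^{\otimes N}$ as the space of polynomials in $z_0,\dots,z_{N-1}$ of degree less than $d$ in each variable. For $t\in[0,1]^N$, let $\|F\|_t^2$ be the sum of $|F|^2$ over the $q$ solutions of
\begin{equation}\label{eq:chain}
f(z_k)=t_kz_{k+1}\quad(0\le k<N),\qquad z_N=0.
\end{equation}
These solutions lie in $\B^N$. For $t=(1,\dots,1)$ we recover the original norm, and for $t=0$ we get the tensor product norm.

For $0\le k\le N$ and $w\in\B$, let $S_k(w):E^{\otimes k}\to\C^{d^k}$ be evaluation at the solutions of the first $k$ equations in \eqref{eq:chain} with $z_k=w$. The solutions are labelled by sequences of inverse branches. For $M\in\End(E)$, let $M^{(k)}$ be the operator on $V$ that applies $M$ in the variable $z_k$.

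\begin{lem}\label{lem:distortion}
For all $t$ and $k$, and all $w,w'\in\B$,
\[
\|S_k(w)S_k(w')^{-1}-1\|\le\frac{|w-w'|}{4r}\le1.
\]
Moreover, $\|M^{(k)}\|_t=O(\|M\|)$.
\end{lem}
\begin{proof}
Put $w_i=\rho_i(t_kw)$ and $w_i'=\rho_i(t_kw')$. Then
\begin{equation}\label{eq:recursion}
S_{k+1}(w)=\diag(S_k(w_i))\circ(1\otimes\Theta(t_kw)).
\end{equation}
So $S_{k+1}(w)S_{k+1}(w')^{-1}$ has blocks $\theta_{ij}S_k(w_i)S_k(w_j')^{-1}$, where $\theta_{ij}=\delta_{ij}+O(\varepsilon|w-w'|/r)$. By induction and \eqref{eq:branches}, its distance from $1$ is at most $(1/16+O(\varepsilon))|w-w'|/r$. This proves the first claim.

It now follows from \eqref{eq:recursion} that $\|S_{k+1}(w)F\|$ is comparable to $\|(S_k(0)\otimes1)F\|$. For the latter norm, $M^{(k)}$ has norm $\|M\|$. We obtain the second claim by summing over the values of $(z_{k+1},\dots,z_{N-1})$.
\end{proof}

Let $Z_k$ be multiplication by $z_k$ modulo the relations \eqref{eq:chain}. It acts only on the variables $z_j$ with $j\ge k$, and $\|Z_k\|_t\le2r$. Let $M(w)=\sum M_aw^a$ be an $\End(E)$-valued function holomorphic on $|w|\le20r$, with supremum norm $|M|$ there. We put
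\[
M\langle k\rangle=\sum_aM_a^{(k)}Z_{k+1}^a.
\]
Once $z_{k+1},\dots,z_{N-1}$ have been evaluated, this operator acts as $M(z_{k+1})^{(k)}$.

\begin{lem}\label{lem:trace}
Let $\pi$ be the projection onto the span of the monomials in $\D$ that is orthogonal for $\|\cdot\|_t$. Put $\phi(A)=\tr((\pi-|\D|/q)A)$ and $b_k=\sum_{j\ge k}2^{k-j}\partial_j\D$. Then $\phi(M\langle k\rangle)=O(|M|\,b_k)$.
\end{lem}
\begin{proof}
Let $\nn(A)$ be the trace norm of $(1-\pi)A\pi$. Inserting $\pi+(1-\pi)$ between the factors shows that
\begin{equation}\label{eq:leibniz}
\nn(AB)\ \text{ and }\ |\phi(AB-BA)|\quad\text{are at most}\quad\nn(A)\|B\|_t+\|A\|_t\,\nn(B).
\end{equation}
For $A\in\End(E)$, the operator $A^{(k)}$ preserves the span of each line in direction $k$. So $(1-\pi)A^{(k)}\pi$ has rank at most $d\,\partial_k\D$, and $\nn(A^{(k)})=O(\|A\|\,\partial_k\D)$.

For $p\in E$ write $Tp=A_0p+(A_1p)f$, where $A_0p\in E$ and $A_1p$ is the constant $\sum p(\rho_i)/f'(\rho_i)$. Then $\|A_0\|=r$ and $\|A_1\|=O(\varepsilon)$, and $Z_k=A_0^{(k)}+t_kA_1^{(k)}Z_{k+1}$. Hence $\nn(Z_k)\le O(r\,\partial_k\D)+\frac12\nn(Z_{k+1})$, which gives $\nn(Z_k)=O(rb_k)$. Summing the power series, we get
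\[
\|M\langle k\rangle\|_t=O(|M|),\qquad\nn(M\langle k\rangle)=O(|M|\,b_k).
\]

Let $\psi=\frac1d\tr M$ and $\psi_0=\psi-\psi(0)$. If $e_{ij}$ are the matrix units of $\End(E)$, then $M-\psi=\frac1d\sum_{i,j}[Me_{ij},e_{ji}]$. Since $\phi(1)=0$, \eqref{eq:leibniz} gives
\[
\phi(M\langle k\rangle)=\phi(\psi_0(Z_{k+1}))+O(|M|\,b_k).
\]
If $k=N-1$, then $\psi_0(Z_{k+1})=0$. Otherwise $\psi_0(Z_{k+1})=\tilde M\langle k+1\rangle$, where, with $w'=t_{k+1}w$,
\[
\tilde M(w)=\psi_0(A_0+w'A_1)=\Theta(w')^{-1}\diag\big(\psi_0(\rho_i(w'))\big)\Theta(w').
\]
By the Schwarz lemma, $|\psi_0|\le|M|/5$ on $\B$, so $|\tilde M|\le|M|/4$. Iterating, $\phi(M\langle k\rangle)=O(|M|\sum_{j\ge k}4^{k-j}b_j)$. The lemma follows because $b_j\le2^{j-k}b_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Let $\Delta(t)=\log\vol_t(\D)-\frac{|\D|}q\log\vol_t(\E)$, with volumes taken for $\|\cdot\|_t$.

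We first estimate $\Delta(0)$. Let $p_0,\dots,p_{d-1}$ be the monic orthogonal polynomials in $E$, and $\kappa_a=\|p_a\|$. Choose $i$ with $|f'(\rho_i)|$ minimal, and put $p=(p_{a+1}-p_{a+1}(\rho_i))/(T-\rho_i)$. Then $|p(\rho_j)|\le2\kappa_{a+1}/s$ for $j\ne i$. As $\deg p\le d-2$, we have $\sum_jp(\rho_j)/f'(\rho_j)=0$, so $|p(\rho_i)|\le2d\kappa_{a+1}/s$. Thus $\kappa_a\le\|p\|=O(\kappa_{a+1}/s)$. Since $s$ is large, $\log\kappa_{a+1}\ge\log\kappa_a+4$.

Suppose that the powers $z_k^a$ are replaced by $p_a(z_k)$ in every monomial. The monomials become orthogonal, and $\Delta(0)$ becomes
\[
\sum_k\sum_{e\in\D}\Big(\log\kappa_{e_k}-\frac1d\sum_a\log\kappa_a\Big).
\]
Group the $k$-th inner sum by lines in direction $k$. A full or empty line contributes $0$. A line meeting $\D$ in an initial segment of length $0<a<d$ contributes at most $-4a(d-a)/d\le-2$. Any other line contributes at most a constant depending on $f$.

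We return to the powers one variable at a time, by applying $u^{(k)}$, where $u(p_a)=T^a$. This operator preserves, with determinant $1$, the span of the vectors on the lines in direction $k$ that meet $\D$ in initial segments. Each of the other vectors increases the volume by a factor at most $\|u\|$. Hence $\Delta(0)\le-2\partial\D+C_f\partial^-\D$.

Now increase $t_{N-1},t_{N-2},\dots,t_0$ from $0$ to $1$, in this order. While $t_k$ moves we have $t_j=0$ for $j<k$. Therefore $\|F\|_t=\|\Theta(t_kw)\langle k\rangle F\|_{t'}$, where $t'$ is $t$ with $t_k$ replaced by $0$. It follows that
\[
\frac{\partial\Delta}{\partial t_k}=\operatorname{Re}\phi(M\langle k\rangle),\qquad M(w)=w\,\Theta(t_kw)^{-1}\Theta'(t_kw).
\]
By \eqref{eq:Theta}, $|M|=O(\varepsilon)$. By Lemma \ref{lem:trace}, the total change in $\Delta$ is $O(\varepsilon\sum b_k)=O(\varepsilon\,\partial\D)$. This is at most $\partial\D$ if $\varepsilon_d$ is small enough.
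\end{proof}

The constant $\varepsilon_d$ is now fixed, and from here on $t=(1,\dots,1)$. For $0\le k\le N$, let $\theta_k(e)$ be the fractional part of $e/d^k$. For $u\le1$ put
\[
U_k(u)=\operatorname{span}\{x^{[e]}:\theta_k(e)<u\}=\{F(x,f^k(x)):\deg_TF(T,z)<ud^k,\ \deg_zF(T,z)<d^{N-k}\}.
\]
Let $\pi_Y$ denote the orthogonal projection onto a subspace $Y$, and let $\pi_k(u)=\pi_{U_k(u)}$. Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, normalized so that $\|1\|_2=1$. We end this section by showing that projections with distant indices almost commute.

\begin{lem}\label{lem:commute}
Given $K$ and $\delta>0$, there is $\ell$ with the following property. If consecutive terms of $k_1<\dots<k_K<N$ differ by at least $\ell$, then for all $u_i\in[0,1]$,
\[
\big\|\pi_{k_1}(u_1)\cdots\pi_{k_K}(u_K)-\pi_{\bigcap U_{k_i}(u_i)}\big\|_2\le\delta.
\]
\end{lem}
\begin{proof}
Put $k=k_1$, $U=U_k(u_1)$ and $Y=\bigcap_{i\ge2}U_{k_i}(u_i)$. By induction on $K$, it suffices to make
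$\pi_U\pi_Y-\pi_{U\cap Y}=(1-\pi_{U\cap Y})\pi_U\pi_Y$
small.

The space $V$ is the orthogonal sum, over the roots $w$ of $f^{N-k}$, of copies of $E^{\otimes k}$ with norms $\|S_k(w)\cdot\|$. On each copy, $\pi_U$ is the orthogonal projection $p_w$ onto the polynomials of degree less than $u_1d^k$. This projection is defined for all $w\in\B$, and $\|p_w-p_{w'}\|=O(|w-w'|/r)$ by Lemma \ref{lem:distortion}.

Fix $j\le\ell$, and pick a point $w_a$ in each component $\B_a$ of $f^{-j}(\B)$. By Runge's theorem there are polynomials $\phi_a$ with $\sum_a|\phi_a-1_{\B_a}|\le4^{-j}$ on $f^{-j}(\B)$. Their degrees are less than an integer $c=c(f,j)$. The operator $\tilde\pi=\sum_ap_{w_a}\phi_a(Z_k)$ has image in $U$, and $\|\tilde\pi-\pi_U\|=O(4^{-j})$. It maps
$Y'=\bigcap_{i\ge2}U_{k_i}(u_i-cd^{k-k_i})$
into $Y$, and hence into $U\cap Y$. The codimension of $Y'$ in $Y$ is at most $Kcd^{-\ell}q$. Therefore
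\[
\|(1-\pi_{U\cap Y})\pi_U\pi_Y\|_2\le O(4^{-j})+(Kcd^{-\ell})^{1/2}.
\]
Choose $j$ large, and then $\ell$.
\end{proof}

\section{Subspaces with few influential digits}\label{sec:junta}

In this section we prove the result on which all three theorems rest. Operators on $V$ act diagonally on $V^2=V\oplus V$. For a subspace $W$ of $V$ or $V^2$ defined over $\Q$, let $\vol(W)$ be the covolume of its lattice of integer points.

\begin{defn}\label{def:small}
A subspace $W\subset V^2$ defined over $\Q$ is {\bf $H$-small} if
\begin{enumerate}
\item $\dim W\ge q$;
\item for each $k<N$, the subspace $\{F\in W:Z_kF\in W\}$ has codimension at most $2d^k$ in $W$;
\item $\log\vol(W)\le\varsigma\dim W+Hq$.
\end{enumerate}
Given $0<\eta<1$, an index $0\le k\le N$ is {\bf influential} if $\dim(W\cap U_k(\eta)^2)<\eta q/20$.
\end{defn}

\begin{prop}\label{prop:junta}
The number of influential indices of an $H$-small subspace is at most a constant $K_0(f,H,\eta)$, independent of $N$.
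\end{prop}

Fix an $H$-small subspace $W$. Let $\Pi$ be the orthogonal projection onto $W^\perp$, let $\tau=\tr/(2q)$ be the normalized trace on $\End(V^2)$, and let $\gamma=\tau(\Pi)\le1/2$.

For $I\subset\{0,\dots,N\}$ put $\omega=\sum_{k\in I}\theta_k$. Then $\omega(e)=\sum_j\omega_je_j$, with $0\le\omega_j\le1$ and $\omega_{j+1}\le d\omega_j$. Order the basis vectors $(e,i)\in\E\times\{1,2\}$ of $V^2$ by $\omega(e)$, breaking ties by $|e|$, then by $e$, then by $i$. A basis vector is {\bf $I$-standard} if it is not the largest term of an element of $W$. The $I$-standard vectors form a pair of sets $\D=(\D_1,\D_2)$, and their span $V_\D$ is a complement to $W$. The rank of $\Pi$ on the span of an initial segment of the order is the number of standard vectors in that segment. We write $\partial\D=\partial\D_1+\partial\D_2$.

\begin{lem}\label{lem:standard}
Let $\sigma_j\in(0,1]$ be the singular values of the restriction of $\Pi$ to $V_\D$. With $H_1=H+2C_f$,
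\[
\partial\D+\sum_j\log(1/\sigma_j)\le H_1q.
\]
\end{lem}
\begin{proof}
Rewriting $z_j^d$ by means of $f(z_j)=z_{j+1}$ does not increase $\omega$, and it decreases the digit sum. So if $F$ has largest term $(e,i)$ with $e_k<d-1$, then $Z_kF$ has largest term $(e+d^k,i)$. By condition (2), at most $2d^k$ nonstandard vectors are followed by a standard one in direction $k$. Hence $\partial^-\D_1+\partial^-\D_2\le2q$.

The integer points of $W$ and $V_\D$ generate a sublattice of finite index in the integer points of $V^2$. Thus
\[
e^{2\varsigma q}\le\vol(W)\vol(\D_1)\vol(\D_2)\prod_j\sigma_j.
\]
Now apply condition (3) and Proposition \ref{prop:volume}.
\end{proof}

For an orthogonal projection $\pi$ on $V^2$, let $\lambda_j\in[0,1]$ be the eigenvalues of $\pi\Pi\pi$ on the image of $\pi$. We put
\[
\Inf(\pi)=\|(1-\pi)\Pi\pi\|_2^2=\frac1{2q}\sum_j\lambda_j(1-\lambda_j).
\]
The two terms in Lemma \ref{lem:standard} give a lower and an upper bound for such quantities.

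\begin{lem}\label{lem:lower}
There is $c=c(f,H,\eta)>0$ with the following property. If $k$ is influential, $u\in[\eta/2,\eta]$, $ud^k\in\Z$, and $\tau(\Pi\pi_k(u))\le3u/5$, then $\Inf(\pi_k(u))\ge c$.
\end{lem}
\begin{proof}
There are $n=2uq\ge\eta q$ eigenvalues $\lambda_j$, with mean at most $3/5$. So at most $4n/5$ of them exceed $3/4$.

Take $I=\{k\}$. Then $U_k(u)^2$ is spanned by an initial segment, which contains $\dim(W\cap U_k(u)^2)\le n/20$ nonstandard vectors. By Lemma \ref{lem:standard}, at most $n/20$ of the $\sigma_j$ are less than $\sigma=\exp(-20H_1/\eta)$. Hence $\|\Pi F\|\ge\sigma\|F\|$ on a subspace of $U_k(u)^2$ of codimension at most $n/10$. So at most $n/10$ of the $\lambda_j$ are less than $\sigma^2$.

At least $n/10$ eigenvalues therefore lie in $[\sigma^2,3/4]$, and we may take $c=\eta\sigma^2/80$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $m\ge|I|$ be a positive integer. For $t\in\R$, let $\pi_{I,t}$ be the orthogonal projection onto the span of the $x^{[e]}$ with $\sum_{k\in I}\lfloor m\theta_k(e)\rfloor/m\le t$. With $H_2=1+d^2H_1$,
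\[
\int_\R\Big(\Inf(\pi_{I,t})+\tau\big((\Pi-\gamma)\pi_{I,t}\big)\Big)dt\le H_2.
\]
\end{lem}
\begin{proof}
As $\lambda(1-\lambda)+\lambda\le1$, we have $\Inf(\pi)+\tau(\Pi\pi)\le\operatorname{rank}(\Pi\pi)/(2q)$. The image of $\pi_{I,t}$ lies between the spans of $\{\omega\le t\}$ and $\{\omega\le t+1\}$. So $2q$ times the integrand is at most
\[
\#\{(e,i)\in\D:\omega(e)\le t+1\}-\gamma\,\#\{(e,i):\omega(e)\le t\}.
\]
There are $2\gamma q\le q$ standard vectors, so the integral of this expression is
\[
\sum_{(e,i)\in\D}\Big(1+\sum_j\omega_j\Big(\frac{d-1}2-e_j\Big)\Big)\le q+d^2\partial\D .
\]
The inequality holds because full lines in direction $j$ contribute nothing to the $j$-th term. We conclude by Lemma \ref{lem:standard}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:junta}]
Suppose there is a sequence of $H$-small subspaces whose numbers of influential indices tend to infinity. Fix an integer $K>20/\eta$ and a power $m\ge K$ of $d$. For each subspace choose $K'=K+mK^2$ influential indices, in such a way that all the gaps in $0<k_1<\dots<k_{K'}<N$ tend to infinity.

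Fix a free ultrafilter. Consider the algebra of sequences of operators of bounded operator norm, modulo those with $\|\cdot\|_2\to0$ along the ultrafilter. It is a $*$-algebra, on which the limit of $\tau$ is a faithful trace. We keep the same notation for the limiting objects, and abbreviate $\pi_{k_i}(u)$ to $\pi^i(u)$, for $u\in\{1/m,2/m,\dots,1\}$.

By Lemma \ref{lem:commute}, the product of two of the $\pi^i(u)$ is self-adjoint, so they commute. Counting monomials also gives $\tau(\prod_i\pi^i(u_i))=\prod_iu_i$. So there are commuting self-adjoint elements $\vartheta_i$, independent and uniformly distributed on $\{0,1/m,\dots,1-1/m\}$, such that $\pi^i(u)=1[\vartheta_i<u]$. For a set $I$ of indices $i$, identified with the set of the corresponding $k_i$, we have
\begin{equation}\label{eq:spectral}
\pi_{I,t}=1\Big[\sum_{i\in I}\vartheta_i\le t\Big].
\end{equation}
Indeed, by Lemma \ref{lem:commute} the left side dominates $\prod_{i\in I}1[\vartheta_i\le a_i]$ whenever $\sum a_i\le t$. So it dominates the right side, and the two sides have the same trace.

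For each $u$, the elements $\pi^i(u)-u$ are orthogonal. Bessel's inequality gives $\sum_i|\tau((\Pi-\gamma)\pi^i(u))|^2\le1$. After discarding $mK^2$ indices and renumbering, we have
\begin{equation}\label{eq:bessel}
|\tau((\Pi-\gamma)\pi^i(u))|\le1/K\qquad\text{for all $u$ and all $1\le i\le K$.}
\end{equation}
Since $\vartheta_i=\frac1m\sum_u(1-\pi^i(u))$, it follows that for $I\subset\{1,\dots,K\}$,
\[
\int_\R\tau((\Pi-\gamma)\pi_{I,t})\,dt=-\sum_{i\in I}\tau((\Pi-\gamma)\vartheta_i)\ge-1.
\]
The integral in Lemma \ref{lem:upper} is a sum of a fixed finite number of terms, so that lemma passes to the limit. We obtain $\int\Inf(\pi_{I,t})\,dt\le H_2+1$.

Let $E_a$ be the joint spectral projections of $\vartheta_1,\dots,\vartheta_K$, and put $p(a,a')=\|E_a\Pi E_{a'}\|_2^2=p(a',a)$. By \eqref{eq:spectral},
\begin{equation}\label{eq:jumps}
\sum_{a,a'}p(a,a')\Big|\sum_{i\in I}(a_i-a_i')\Big|=2\int_\R\Inf(\pi_{I,t})\,dt.
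\end{equation}
Applying this to $I$ and to its complement gives $\sum p(a,a')\,|\sum_i\pm(a_i-a_i')|\le4(H_2+1)$ for every choice of signs. By the inequalities of Khintchine and Cauchy--Schwarz, the mean of $|\sum\pm v_i|$ over all signs is at least $(3K)^{-1/2}\sum|v_i|$. Therefore
\[
\sum_{i=1}^K\sum_{a,a'}p(a,a')|a_i-a_i'|\le4(H_2+1)\sqrt{3K}.
\]

By \eqref{eq:jumps}, the $i$-th term on the left is $\frac2m\sum_u\Inf(\pi^i(u))$. At least $m\eta/4$ values of $u$ lie in $[\eta/2,\eta]$. For these, \eqref{eq:bessel} gives $\tau(\Pi\pi^i(u))<3u/5$, so $\Inf(\pi^i(u))\ge c$ by Lemma \ref{lem:lower}. Thus $Kc\eta/2\le4(H_2+1)\sqrt{3K}$, which is false for large $K$.
\end{proof}

\section{Dynamical Northcott Theorem}\label{sec:northcott}

Our goal in this section is to prove Theorem \ref{thm:northcott}, beginning with one variable. If $z=f^k(x)$, then $\Q(x)=\Q(z)[T]/(f^k(T)-z)$. For $R\in\Q(x)$, let $\delta_k(R)<d^k$ be the least degree in $T$ of a rational function in $\Q(z)(T)$ whose value at $T=x$ is $R$. Two such functions coincide if the sum of their degrees is less than $d^k$.

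We say that $R$ is {\bf $(K,C)$-sparse} if there is a set $\Sigma$ of at most $K$ nonnegative integers, containing $0$, such that
\[
\delta_k(R)\le C\,d^{\max\{l\in\Sigma\,:\,l<k\}}\qquad\text{for all }k\ge1.
\]

\begin{lem}\label{lem:sparse}
If $h_f(R)\le H$, then $R$ is $(K,d)$-sparse for some $K=K(f,H)$.
\end{lem}
\begin{proof}
Write $R=A/B$ in lowest terms, and let $W=\{(AF,BF):F\in V\}$, with products taken modulo $f^N$. This subspace has dimension $q$ and is invariant under every $Z_k$. Moreover,
\[
\vol(W)\le e^{\varsigma q}\prod_{f^N(\xi)=0}\big(|A(\xi)|^2+|B(\xi)|^2\big)^{1/2}.
\]
So $W$ is $(H+1)$-small for all large $N$.

Let $\eta=1/(d+1)$, and suppose that $\delta_k(R)\ge\eta d^k$. Then the linear system
\[
BF\equiv AG\pmod{f^k(T)-z},\qquad\deg F,\deg G<\eta d^k,
\]
has only the zero solution over $\Q(z)$. The same is then true for all but finitely many complex values of $z$. So $\dim(W\cap U_k(\eta)^2)$ stays bounded as $N\to\infty$, and $k$ is influential for all large $N$. By Proposition \ref{prop:junta}, there are at most $K_0$ such $k$.

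If neither $k$ nor $k+1$ is among them, then $\delta_k+\delta_{k+1}<d^k$. The two minimal rational functions then coincide, so $\delta_{k+1}=\delta_k$. Hence $\Sigma=\{0\}\cup\{l:\delta_{l+1}\ne\delta_l\}$ has at most $2K_0+1$ elements. If $l$ is its largest element below $k$, then $\delta_k=\delta_{l+1}<d^{l+1}$.
\end{proof}

\begin{lem}\label{lem:induction}
If $R$ is $(K,C)$-sparse and $h_f(R)\le H$, then $R$ is a quotient of integer polynomials whose dynamical lengths are bounded in terms of $f,K,C,H$.
\end{lem}
\begin{proof}
We use induction on $K$, and assume $C\ge1$. If $\Sigma=\{0\}$, then $\deg R\le C$, because $\delta_k(R)=\deg R$ for large $k$. The numerator and denominator have measure at most $H$, so their leading coefficients and roots are bounded. This leaves finitely many $R$.

Otherwise let $l$ be the least positive element of $\Sigma$, and let $\delta=\delta_l(R)\le C$. If $d^l\le2C$, we delete $l$ from $\Sigma$ and replace $C$ by $2C^2$. So assume that $d^l>2C$. With $z=f^l(x)$, write
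\begin{equation}\label{eq:uv}
R=\frac{u(x)}{v(x)},\qquad u,v\in\Q(z)[T],\quad\deg u,\deg v\le\delta.
\end{equation}
By minimality $u$ and $v$ are coprime, and the larger degree is $\delta$. Since $2\delta<d^l$, the pair $(u,v)$ is unique up to a scalar. Normalize one coefficient to be $1$, and let $c\in\Q(z)$ be any coefficient.

We claim that $c$ is $(K-1,C')$-sparse, with $C'$ depending only on $C$. For $k>l$, write $R=F(x,w)/G(x,w)$, where $w=f^k(x)$ and $F,G\in\Q[T,w]$ have degree at most $\delta_k(R)$ in $T$. The $2\delta+2$ coefficients of $u$ and $v$ satisfy the linear system
\[
F(T,w)v(T)\equiv G(T,w)u(T)\pmod{f^l(T)-z}.
\]
Its entries are polynomials in $z$ and $w$, of degree at most $(\delta_k(R)+\delta)/d^l$ in $z$. With $w=f^{k-l}(z)$, the system has rank $2\delta+1$, so $c$ is a quotient of minors of that size. Hence
\[
\delta_{k-l}(c)\le(2\delta+1)(\delta_k(R)+\delta)/d^l.
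\]
This proves the claim, with the set $(\Sigma\setminus\{0\})-l$.

Next we bound $h_f(c)$. For all but finitely many $\beta\in\bar\Q$, setting $z=\beta$ in $u/v$ gives a rational function of degree $\delta$ that agrees with $R$ at the $d^l$ distinct points of $f^{-l}(\beta)$. It is determined by any $2\delta+1$ of these points $\xi_j$. By Cramer's rule,
\[
h(c(\beta))\ll_C 1+\sum_j\big(h(\xi_j)+h(R(\xi_j))\big).
\]
Average over the choice of the $\xi_j$, and over $\beta\in f^{-M}(0)$. The $h(\xi_j)$ are bounded in terms of $f$. Letting $M\to\infty$, Lemma \ref{lem:average} gives $h_f(c)\ll_{f,C}1+H$.

By induction, each coefficient is a quotient of polynomials in $z$ of bounded length. Substituting $z=f^l(x)$ preserves the length. We conclude by clearing denominators in \eqref{eq:uv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:northcott}]
Lemmas \ref{lem:sparse} and \ref{lem:induction} give the case $n=1$. Let the integer $C$ be a constant for that case, with $H+1$ in place of $H$.

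In general, write $R=A/B$ in lowest terms and substitute $x_i=f^{iM}(x)$, with $M$ large. By Lemma \ref{lem:weakBL}, the result is a well-defined rational function of height at most $H+1$. So it equals $F/G$ with $L_f(F),L_f(G)\le C$. At most $2C$ iterates $f^k(x)$ occur in $F$ and $G$. Choose $0\le c\le2C$ such that none of them has $k\equiv-c-1\pmod M$.

Put $y_0=x$, and $y_i=f^{iM-c}(x)$ for $1\le i\le n$. Every polynomial in $x$ is uniquely a polynomial in $y_0,\dots,y_n$ of degree less than $d^{M-c}$ in $y_0$ and less than $d^M$ in $y_1,\dots,y_{n-1}$. This rewriting preserves the length. By the choice of $c$, the polynomials $F$ and $G$ have degree less than $d^{M-1}$ in $y_1,\dots,y_{n-1}$. So, for large $M$, the identity
\[
A(f^c(y_1),\dots,f^c(y_n))\,G=B(f^c(y_1),\dots,f^c(y_n))\,F
\]
holds with the $y_i$ regarded as independent variables.

The ring $\Z[y_0,\dots,y_n]$ is free over $\Z[f^c(y_1),\dots,f^c(y_n)]$. A basis is given by the products $y_0^{[a_0]}\cdots y_n^{[a_n]}$ with $a_i<d^c$ for $i\ge1$. The components of $F$ and $G$ in this basis satisfy $AG_{\bf a}=BF_{\bf a}$ and have length at most $C$. It remains to choose $\bf a$ with $G_{\bf a}\ne0$.
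\end{proof}

\section{Dynamical Boyd's conjecture for bounded degree in one variable}\label{sec:boyd}

We can now describe the polynomials of bounded measure in $\mathcal P_b$, and the limits of their measures.

\begin{proof}[Proof of Theorem \ref{thm:boyd}]
(1) Write $P=\sum_ja_j(x_1,\dots,x_n)y^j$, and let $a$ be the leading coefficient. Since $\log^+|z|-g(z)$ is bounded, we have
\[
\log\max_j|a_j(\xi)|\le\m_f(P(\xi,y))+O_f(b).
\]
Integrating over $\xi\in\J^n$ gives $h_f(a_j/a)\le H+O_f(b)$. By Theorem \ref{thm:northcott}, $a_j/a=F_j/G_j$ with $F_j$ and $G_j$ of bounded length. So $(\prod_jG_j)P/a$ is an integer polynomial of bounded length. By Gauss's lemma it has the form $MP$ with $M\in\Z[x_1,\dots,x_n]$.

(2) Let $P_\nu\in\mathcal P_b$ be a sequence with $\m_f(P_\nu)\to\lambda<\infty$. We may assume that $\deg_yP_\nu=b'$ is constant. By (1) and Lemma \ref{lem:length}, after passing to a subsequence,
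\begin{equation}\label{eq:family}
Q(\iota_\nu(x),y)=M_\nu(x)P_\nu(x,y),
\end{equation}
where $Q\in\Z[z_1,\dots,z_K,y]$ is fixed, $\iota_\nu$ is divergent, and $M_\nu$ is a nonzero integer polynomial. By Lemma \ref{lem:weakBL}, the substitution preserves the $y$-degree of each factor of $Q$ when $\nu$ is large. As $P_\nu$ is irreducible, exactly one irreducible factor of $Q$ involves $y$, and it occurs once. We replace $Q$ by this factor. By Gauss's lemma, \eqref{eq:family} still holds with a new $M_\nu$. Now $Q\in\mathcal P_b$, and we claim that $\lambda=\m_f(Q)$.

Since $\m_f(M_\nu)\ge0$, Lemma \ref{lem:weakBL} gives $\lambda\le\m_f(Q)$. For the other inequality, take $\delta>0$ and a nonzero $G\in\Z[z_1,\dots,z_K]$. Fix $\nu$ with $G\circ\iota_\nu\ne0$ and $\m_f(P_\nu)<\lambda+\delta$. By Lemma \ref{lem:zhang} applied to $P_\nu$, there is a point $(x,y)$ on $P_\nu=0$ such that $z=\iota_\nu(x)$ satisfies
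\[
G(z)\ne0,\qquad\sum_j\hat h(z_j)\le\delta,\qquad\hat h(y)\le\lambda/b'+\delta.
\]
The point $(z,y)$ lies on $Q=0$. As $G$ and $\delta$ are arbitrary, Lemma \ref{lem:zhang} applied to $Q$ gives $\m_f(Q)\le\lambda$. This proves that the set is closed.

The set contains $0=\m_f(x-y)$. Suppose that $\lambda=0$. By Lemma \ref{lem:zhang} and Proposition \ref{prop:GNY}, the $\Phi$-orbit of $\{Q=0\}$ lies in a hypersurface $\{Q'=0\}$. For large $\nu$, the polynomial $Q'(\iota_\nu(x),y)$ is nonzero, and it vanishes on the $\Phi$-orbit of $\{P_\nu=0\}$. Let $\beta$ be a periodic point of $\Phi$ such that $Q'(\iota_\nu(\beta),y)$ is not the zero polynomial. Then every root of $P_\nu(\beta,y)$ has a finite orbit under an iterate of $f$. Such $\beta$ are Zariski dense, so $\m_f(P_\nu)=0$ by Lemma \ref{lem:zhang}. Hence no sequence of positive values tends to $0$.
\end{proof}

\section{Single variable polynomials of large discriminant}\label{sec:lehmer}

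In this last section we apply Proposition \ref{prop:junta} to the multiples of a single polynomial. Implied constants may now depend on $f$. By the chain rule, for $w\in\B$,
\begin{equation}\label{eq:disciterate}
\log|\disc(f^k-w)|=\sum_{j=1}^kd^{k-j}\sum_{f^j(\xi)=w}\log|f'(\xi)|=d^k(k\chi+O(1)).
\end{equation}
Indeed, $\log|f'|$ is Lipschitz on $f^{-1}(\B)$, so the inner sum is $d^j(\chi+O(4^{-j}))$. Since $\vol(\E)^2=|\disc f^N|$, it follows that $\varsigma=N\chi/2+O(1)$.

Let $P=a\prod(x-\alpha_i)\in\Z[x]$ be irreducible of degree $D\ge1$. Choose $N$ with $2D\le q<2dD$, and let $W\subset V$ be the space of multiples of $P$ of degree less than $q$.

\begin{lem}\label{lem:ideal}
The inequality \eqref{eq:maxdisc} holds. If $\m_f(P)\le H$ and \eqref{eq:largedisc} holds, then $W\oplus W$ is $O(H)$-small.
\end{lem}
\begin{proof}
For $F\in V$ and $\xi\in\J$, Lemma \ref{lem:distortion} gives $|F(\xi)|\le\|S_N(f^N(\xi))F\|\le2\|F\|$. By Bernstein's lemma \cite[Theorem 5.5.7]{Ransford}, evaluation at $\alpha_i$ has norm at most $2e^{qg(\alpha_i)}$ on $V/W$. Let $v$ be the volume spanned by $1,x,\dots,x^{D-1}$ in $V/W$. By Hadamard's inequality,
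\[
|\disc P|^{1/2}\le|a|^{D-1}\,v\prod_i2e^{qg(\alpha_i)}.
\]
By Proposition \ref{prop:volume}, $v\le\vol(\{0,\dots,D-1\})\le e^{\varsigma D}$. This proves \eqref{eq:maxdisc}.

We also have $v\vol(W)=|a|^{q-D}e^{\varsigma q}$. Therefore
\[
\log\vol(W)\le\varsigma q+q\,\m_f(P)+D-\tfrac12\log|\disc P|\le\varsigma(q-D)+O(Hq).
\]
This gives condition (3) of Definition \ref{def:small}. Condition (1) holds as $q\ge2D$. Condition (2) holds because $Z_kF\in W$ whenever $F\in W$ has degree less than $q-d^k$.
\end{proof}

The next result reduces Theorem \ref{thm:lehmer} to Theorem \ref{thm:boyd}. From here on, implied constants may also depend on $H$.

\begin{prop}\label{prop:curve}
Suppose that $\m_f(P)\le H$, that \eqref{eq:largedisc} holds, and that $D$ is large. Then there are an index $k\le N$ and an irreducible $G\in\Z[T,z]$ such that $P$ divides $G(x,f^k(x))$, and
\[
\deg_TG<d^k,\qquad1\le\deg_zG=O(1),\qquad\m_f(G)=O(1).
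\]
\end{prop}
\begin{proof}
Let $\eta=1/(10d)$, so that $\eta q<D/5$, and let $\alpha$ be a root of $P$. By Proposition \ref{prop:junta}, there is $k=N-O(1)$ with $W\cap U_k(\eta)\ne0$. Taking a suitable factor, we get an irreducible $G$ with
\[
G(\alpha,f^k(\alpha))=0,\qquad\deg_TG<\eta d^k,\qquad\deg_zG<d^{N-k}.
\]
It involves $z$, since $\deg_TG<D$. It remains to bound $\m_f(G)$.

Define $i$ by $d^i\le\eta d^k<d^{i+1}$, so that $N-i=O(1)$. Let $U=U_k(u)$, where $ud^k=\deg_TG+d^i$. If $F(T,z)$ represents a rational element of $W\cap U$, then $\operatorname{Res}_z(F,G)$ vanishes at $\alpha$ and has degree at most $3\eta q<D$. So it is zero, and $G$ divides $F$. The lattice of integer points of $W\cap U$ therefore has the basis
\begin{equation}\label{eq:basis}
G\,T^az^j,\qquad0\le a<d^i,\quad0\le j<n:=d^{N-k}-\deg_zG.
\end{equation}
We estimate its covolume in two ways.

Let $\U\subset\E$ be the set of monomials spanning $U$. Then $\partial^-\U=0$ and $\partial\U\le q$. The $\{k\}$-standard vectors of $W\oplus W$ form a pair $(\D,\D)$, with $\partial\D=O(q)$ by Lemma \ref{lem:standard}. Since $\U$ is an initial segment of the order, $\D\setminus\U$ spans a complement to $W+U$. By Proposition \ref{prop:volume},
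\[
\log\vol(U)\le\varsigma\dim U,\qquad\log\vol(W+U)\ge\varsigma q-\log\vol(\D\setminus\U)\ge\varsigma\dim(W+U)-O(q).
\]
The standard inequality $\vol(W\cap U)\vol(W+U)\le\vol(W)\vol(U)$ \cite[Chapter I, Lemma 8A]{Schmidt} now gives
\begin{equation}\label{eq:volupper}
\log\vol(W\cap U)\le nd^i\varsigma+O(q).
\end{equation}

For the lower bound, we use Lemma \ref{lem:distortion} and \eqref{eq:balanced}. Since $N-k$ is bounded, they give
\[
\|F(x,f^k(x))\|^2\ge\frac{d^k}4\sum_{f^{N-k}(z)=0}\int|F(\xi,z)|^2d\mu(\xi)\gg d^i\iint|F|^2\,d\mu\,d\mu=\int\mathcal Q_w(F)\,d\mu(w),
\]
where $\mathcal Q_w(F)=\sum_{f^i(\xi)=w}\int|F(\xi,z)|^2d\mu(z)$. By Jensen's inequality, the product of $G(\xi,z)$ and a monic polynomial in $z$ has norm at least $\exp\m_f(G(\xi,z))$ in $L^2(\mu)$. So the Gram determinant of \eqref{eq:basis} for $\mathcal Q_w$ is at least
\[
|\disc(f^i-w)|^n\prod_{f^i(\xi)=w}\exp\big(2n\,\m_f(G(\xi,z))\big).
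\]
We integrate over $w$, using the concavity of $\log\det$ together with \eqref{eq:balanced} and \eqref{eq:disciterate}. This gives
\[
\log\vol(W\cap U)\ge nd^i\big(i\chi/2+\m_f(G)-O(1)\big).
\]
As $N-i=O(1)$ and $n\ge1$, comparison with \eqref{eq:volupper} shows that $\m_f(G)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lehmer}]
(1) There are finitely many $P$ of bounded degree and measure, so we may assume that $D$ is large. Take $G$ as in Proposition \ref{prop:curve}. By Theorem \ref{thm:boyd}, some nonzero $F=M(T)G$ has length $O(1)$.

Choose $l$ with $k<l\le k+O(1)$ such that $f^{l-1}(T)$ does not occur in $F$. Then $F=\sum_aF_a(T,z)\,(f^l(T))^{[a]}$, with $\deg_TF_a<d^{l-1}$ and $L_f(F_a)\le L_f(F)$. Let a star denote the coefficient of $z^{\deg_zG}$. We have $G^*F=F^*G$, and $\deg_TG<d^{l-1}$, so $G^*F_a=F_a^*G$ for each $a$. Thus any nonzero $F_a$ is the product of $G$ and a nonzero element of $\Z[T]$. The polynomial $F_a(x,f^k(x))$ is then nonzero, because $\deg_TG<d^k$. It is divisible by $P$, and it has length $O(1)$ and degree $O(D)$.

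(2) Suppose that $P_\nu$ satisfies \eqref{eq:largedisc} and $0<\m_f(P_\nu)\to0$. Let $\alpha_\nu$ be a root of $P_\nu$. By (1) and Lemma \ref{lem:length}, along a subsequence we have $Q(\iota_\nu(\alpha_\nu))=0$. Here $Q\ne0$ is fixed, $\iota_\nu$ is divergent, and the coordinates of $\iota_\nu$ have degree $O(\deg P_\nu)$. So the coordinates of $\iota_\nu(\alpha_\nu)$ have canonical height $O(\m_f(P_\nu))$, which tends to $0$.

After a further extraction, these points are Zariski dense in an irreducible subvariety of $\{Q=0\}$. By Proposition \ref{prop:GNY}, its $\Phi$-orbit lies in a hypersurface $\{Q'=0\}$. For large $\nu$, the polynomial $Q'\circ\iota_\nu$ is nonzero, and it vanishes on the whole orbit of $\alpha_\nu$. Hence $\alpha_\nu$ is preperiodic and $\m_f(P_\nu)=0$, a contradiction.
\end{proof}

\begin{thebibliography}{CLMMM}

\bibitem[AG\c{S}]{AGS} G. Alpan, A. Goncharov, and A. N. \c{S}im\c{s}ek, \emph{Asymptotic properties of Jacobi matrices for a family of fractal measures}, arXiv:1603.02312.

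\bibitem[BR]{BR} M. Baker and R. Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem[Boy]{Boyd} D. W. Boyd, \emph{Speculations concerning the range of Mahler's measure}, Canad. Math. Bull. \textbf{24} (1981), 453--469.

\bibitem[CLMM]{CLMM} A. Carter, M. Lal\'in, M. Manes, and A. B. Miller, \emph{Dynamical Mahler measure: a survey and some recent results}, arXiv:2204.04101.

\bibitem[CLMMM]{CLMMM} A. Carter, M. Lal\'in, M. Manes, A. B. Miller, and L. Mocz, \emph{Two-variable polynomials with dynamical Mahler measure zero}, arXiv:2110.06496.

\bibitem[CT]{CLT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009), 977--1014.

\bibitem[DS]{DS} E. Dobrowolski and C. Smyth, \emph{Mahler measures of polynomials that are sums of a bounded number of monomials}, arXiv:1606.04376.

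\bibitem[FR]{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[Fri]{Friedgut} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica \textbf{18} (1998), 27--35.

\bibitem[GNY]{GNY} D. Ghioca, K. D. Nguyen, and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\PP^1)^n$}, Compos. Math. \textbf{154} (2018), 1441--1472.

\bibitem[HS]{HS} P. Habegger and H. Schmidt, \emph{Dynamical canonical heights and finite trees}, arXiv:2608.00774.

\bibitem[Law]{Lawton} W. M. Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory \textbf{16} (1983), 356--362.

\bibitem[Mat]{Matveev} E. M. Matveev, \emph{A relationship between the Mahler measure and the discriminant of algebraic numbers}, Mat. Zametki \textbf{59} (1996), 415--420.

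\bibitem[Mel]{Mello} J. Mello, \emph{Dobrowolski-type lower bounds for canonical heights of polynomials of Frobenius type}, arXiv:2611.32713.

\bibitem[Mor]{Moriwaki} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000), 101--142.

\bibitem[Ran]{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem[Sal]{Salem} R. Salem, \emph{A remarkable class of algebraic integers. Proof of a conjecture of Vijayaraghavan}, Duke Math. J. \textbf{11} (1944), 103--108.

\bibitem[Sch]{Schmidt} W. M. Schmidt, \emph{Diophantine approximations and Diophantine equations}, Lecture Notes in Math. 1467, Springer, 1991.

\bibitem[Sil]{Silverman} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Math. 241, Springer, 2007.

\bibitem[Smo]{Smolensky} R. Smolensky, \emph{On representations by low-degree polynomials}, Proc. 34th IEEE Symposium on Foundations of Computer Science (1993), 130--138.

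\bibitem[Smy]{Smyth} C. Smyth, \emph{Closed sets of Mahler measures}, arXiv:1606.04338.

\bibitem[Zha]{Zhang} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
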